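\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exceptional parameters for irregular hypergeometric systems}
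\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the differential Galois group of any hypergeometric
system (GKZ system), regular or irregular, can degenerate only along
finitely many rational affine subspaces of parameters, up to integer
translations and up to a torus which we describe. The same subspaces
serve for the derivatives of all orders with respect to the parameter.
In particular every such system has a finite Schwarz list.
\end{abstract}

\section{Introduction}

This paper is about the way in which the algebraic relations between
the solutions of a hypergeometric system depend on its parameter. Let
$A=(a_{ij})$ be an integer $d\times n$ matrix with $\ZZ A=\ZZ^d$, let
$I_A\subset\CC[\partial_1,\ldots,\partial_n]$ be its toric ideal and
write $E_i=\sum_j a_{ij}x_j\partial_j$. For $\beta\in\CC^d$ the system
$M_A(\beta)$ is defined by $I_A$ and the operators $E_i-\beta_i$
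(\cite{GZK}, \cite{Ad}). We make no other assumption on $A$, so the
system is in general irregular.

Fern\'andez-Fern\'andez and Castro-Jim\'enez \cite{FC} computed the
Gevrey solutions attached to an affine monomial curve for all but
finitely many $\beta$, and asked for the exceptional parameters. For
invariants which count solutions, questions of this kind are now well
understood: see \cite{MMW} for the rank, and \cite{F}, \cite{BF},
\cite{Tan} for Gevrey solutions. The polynomial relations between the
solutions are measured by the differential Galois group, and much less
is known about its exceptional parameters. They have been listed for
the Gauss equation (\cite{Sch}, \cite{Ki}) and for the irreducible
equations ${}_pF_q$ (\cite{BH}, \cite{K90}). There are also criteria
for reducibility \cite{SW} and, in the normal irreducible regular
case, for algebraicity \cite{Beu}. Each of the known lists consists of
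finitely many linear families. We will see that this is so for every
matrix $A$.

Two small examples show what can be expected. For $A=(1\;2)$ the
system reduces to Hermite's equation
$2x_2\partial_1^2+x_1\partial_1-\beta$. Its Galois group is solvable if
$\beta\in\ZZ$ and contains $SL_2$ otherwise, so there is one
exceptional parameter modulo $\ZZ$. For $A=(1)$ the solution
$x^\beta$ becomes algebraic at every rational $\beta$. Thus finiteness
can only hold after such power functions have been set aside.

We also want to include derivatives with respect to $\beta$, that is,
the logarithmic series of the Frobenius method and the coefficients of
$\epsilon$--expansions. For $k\geq0$ consider the system
\begin{equation}\label{jets}
I_A\,\phi=0,\qquad (E-\beta)^\alpha\phi=0\quad
(\alpha\in\NN^d,\ |\alpha|=k+1).
\end{equation}
It is satisfied by the derivatives of order at most $k$, with respect
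to the parameter, of every holomorphic family of solutions of
$M_A$. Let $L_k(\beta)$ be the differential field generated over
$K=\CC(x_1,\ldots,x_n)$ by the solutions of (\ref{jets}) at a generic
point. Let $G_k(\beta)$ be its Galois group and
$t_k(\beta)=\trdeg_KL_k(\beta)=\dim G_k(\beta)$.

An affine subspace $S\subset\CC^d$ is {\em admissible} if its
direction $\vec S$ is defined over $\QQ$; we then write
$\Lambda_S=\ZZ^d\cap\vec S$. A {\em periodic arrangement} in $S$ is a
finite union of $\Lambda_S$--orbits of admissible hyperplanes of $S$,
and a {\em cell} is the complement in $S$ of a periodic arrangement. A
point is a cell. An {\em elementary family} is an expression
$$y(\beta)=\exp\Big(\int\eta\Big)\,f_1^{\beta_1}\cdots f_d^{\beta_d},$$
where the $f_i\neq0$ are algebraic functions of $x$, $\eta$ is a closed
$1$--form with algebraic coefficients, and none of them depends on
$\beta$.

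\begin{maintheorem}\label{main}
For every matrix $A$ there are finitely many cells, defined over $\QQ$,
with the following properties.
\begin{enumerate}
\item[i)] For every $\beta\in\CC^d$ there is $\beta'\in\beta+\ZZ^d$ in
one of these cells such that $L_k(\beta')=L_k(\beta)$ for all $k$.
\item[ii)] For each of these cells there are a semisimple Lie algebra
$\fs$, integers $u_0,u_1,\ldots$ and elementary families
$y_1,\ldots,y_r$ such that, for every $\beta$ in the cell and every
$k\geq0$, the semisimple part of the Lie algebra of $G_k(\beta)$ is
isomorphic to $\fs$ and
$$t_k(\beta)=u_k+\trdeg_KK\big(y_1(\beta),\ldots,y_r(\beta)\big).$$
\end{enumerate}
\end{maintheorem}

Resonant and rank-jumping parameters are included, and the cells do
not depend on $k$. It follows that only finitely many sequences
$(t_k(\beta))_{k\geq0}$ occur, and that the parameters with Liouvillian
or algebraic solutions form finitely many linear families (Corollary
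\ref{schwarz}). For hypergeometric systems this gives the shape of the
answer to a question of Zannier \cite[p.~550]{Za}: for which parameters
does an equation become solvable in a given class of functions? The
theorem does not compute $\fs$ or $u_k$ for a given $A$, and the
explicit arrangement which we use is far from minimal.

The paper is organized as follows. Section 2 contains the facts on
Galois groups, exponents and specialization that we need. In
Subsection 3.1 we define contiguous families and show that
hypergeometric systems are examples. Subsection 3.2 proves the
finiteness theorem for all contiguous families, and Subsection 3.3
proves that for hypergeometric systems the cells are defined over
$\QQ$. Subsection 3.4 illustrates the result with the Gevrey series of
a plane monomial curve.

The closest earlier results are of two kinds. For an arbitrary family
of differential equations, Hrushovski \cite{Hr} and Feng and Wibmer
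\cite{FW}, after Katz \cite[2.4]{K90} and Singer \cite{Si}, show that
the generic Galois group is attained on a Zariski dense set of
parameters. That set is defined by conditions of linear independence
over $\QQ$, so it may contain no rational parameter, and it depends on
the equation, hence on $k$. On the other hand, Etingof and Varchenko
\cite{EV} introduced periodic families of connections. For pencils
with regular singularities they proved that the codimension one
components of the jumping loci are admissible hyperplanes. Their
proof, like the linearity theorems of Simpson \cite{Sim} and Budur and
Wang \cite{BW}, goes through the Riemann--Hilbert correspondence. We
combine the specialization method of the first group of papers with
the periodicity of the second, and we use neither monodromy nor Stokes
data. To our knowledge Theorem \ref{main} is new for irregular systems
already when $k=0$, and its uniformity in $k$ is new for regular
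systems too.

\section{Galois group of a differential module}

Let $C$ be an algebraically closed field of characteristic $0$ and
$K_C=C(x_1,\ldots,x_n)$. A {\em differential module} is a finite
dimensional $K_C$--vector space $P$ with an integrable connection
$(\nabla_1,\ldots,\nabla_n)$. Choose a basis and a point $x^0$ at which
the connection matrices are regular. Let $F$ be the matrix of
horizontal sections with entries in $C[[x-x^0]]$ and $F(x^0)=I$. The
Picard--Vessiot ring is $K_C[F,\det F^{-1}]$. The Galois group $G$ is a
subgroup of the linear group of the fibre $P(x^0)$, it acts by
$F\mapsto Fg$, and $\dim G$ is the transcendence degree of this ring.
Taking fibres at $x^0$ is an equivalence between the subquotients of
tensor constructions on $P$ and the representations of $G$
(\cite[Ch.~1, 2 and App.~D]{PS}).

\subsection{Test representations}

Let $G$ be a linear algebraic group with unipotent radical $U$. We
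denote by $G^+$ the subgroup generated by the unipotent elements. It is
the inverse image of the derived group of $(G/U)^0$, and $G^0/G^+$ is a
torus.

Let $\fs$ be the derived algebra of the Lie algebra of $G/U$, and let
$W$ be the vector group $U/[U,U]$. A Levi decomposition gives
$G/[U,U]=W\rtimes G/U$. This group acts on $\widetilde W=W\oplus C$ by
$(w,g)(w',c)=(gw'+cw,c)$. By Jordan's theorem there is an integer
$J\geq2$ such that every finite subgroup of $GL(\fs)$ has an abelian
subgroup of index at most $J$. We call {\em test representations} of
$G$ the following ones:
$$\textstyle\bigwedge^i\fs,\qquad\bigwedge^i\Sym^J\fs\quad(i\geq1),
\qquad\Hom(\widetilde W,W).$$

The next lemma is a variant of the determination of a Galois group up
to a torus in \cite{Hr}. Its second half is the usual argument of
Kummer theory (see \cite{Be}). What matters for us is that $W$ occurs
only in a tensor product of two factors, however large $U$ may be.

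\begin{lemma}\label{group}
Let $H\subset G$ be a closed subgroup. If every $H$--stable line in a
test representation is $G$--stable, then $H^+=G^+$.
\end{lemma}

\begin{proof}
Taking exterior powers, every $H$--stable subspace of $\fs$ or of
$\Sym^J\fs$ is $G$--stable. The Lie algebra of the image of $H$ in
${\rm Aut}(\fs)$ is an $H$--stable subspace of $\fs$. So it is a
$G$--stable ideal, and $H$ acts on the complementary ideal $\fs'$
through a finite group. The irreducible representations of that group
have dimension at most $J$. Hence $\Sym^J\fs'$ is a sum of $H$--stable,
and therefore $\fs'$--stable, subspaces of dimension at most $J$. If
$\fs'\neq0$ this is absurd, because the $J$--th power of a highest root
vector generates an irreducible $\fs'$--module of dimension at least
$2J+1$. So $\fs'=0$. The image of $H$ in $G/U$ then contains the derived
group of $(G/U)^0$, and in particular it is reductive.

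Let $W'$ be the image of $H\cap U$ in $W$. The group $H\cap U$ acts
trivially on $W$ and on $\widetilde W/W'$, so both are semisimple
$H$--modules. Choose an $H$--linear retraction
$\widetilde W/W'\to W/W'$ and an $H$--linear section $W/W'\to W$. They
define an $H$--invariant $\varphi\in\Hom(\widetilde W,W)$ whose
restriction to $W$ has kernel $W'$. By hypothesis $C\varphi$ is
$G$--stable, so the unipotent group $U$ fixes $\varphi$. The vectors
$u(0,1)-(0,1)$, for $u\in U$, fill $W$. Thus $\varphi(W)=0$ and $W'=W$.
Since $U$ is nilpotent, $H\cap U=U$. We conclude that $H\supset G^+$.
\end{proof}

\subsection{Exponents}\label{sec-exp}

In this subsection $n=1$. Let $Q$ be a differential module of rank $r$
over $C(x)$, with a fixed basis. For $p\in\mathbb P^1(C)$ write
$z=x-p$, or $z=1/x$ if $p=\infty$, and $w=z^{1/\nu}$. Assume that, for
all $p$, the module $C((w))\otimes Q$ is a successive extension of
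modules of rank one. By the Levelt--Turrittin theorem
\cite[Ch.~3]{PS} this holds for $\nu=r!$, and it implies that in some
basis the matrix of $\nabla_{z\partial_z}$ is
$\diag(q_1,\ldots,q_r)+R$. Here $q_j\in w^{-1}C[w^{-1}]$, and $R$ is a
constant upper triangular matrix commuting with $\diag(q_j)$.

The diagonal entries $e_{p,j}$ of $R$ are the {\em exponents} of $Q$ at
$p$. They are well defined modulo $\frac1\nu\ZZ$, and they are $0$ at an
ordinary point. They add under tensor product and change sign under
duality. The exponents of an extension are those of the submodule and
of the quotient. Truncating the change of basis, we find
$T_p\in GL_r(C(w))$ which transforms the matrix of
$\nabla_{z\partial_z}$ into
\begin{equation}\label{normal}
\diag(q_1,\ldots,q_r)+R+O(w).
\end{equation}
Let $\Sigma$ be a finite set containing $\infty$ and the poles of the
connection matrix. Let $\mu\geq0$ bound the order of the pole at $w=0$
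of all $T_p^{\pm1}$, $p\in\Sigma$. The following form of the Fuchs
relation is classical (compare \cite{Si}). We give the proof to show
that it uses only the finite data in (\ref{normal}).

\begin{lemma}\label{fuchs}
If a vector $v$ of coprime polynomials, of degree $\delta$, generates a
rank one submodule of $Q$, then
$\delta=\sum_{p\in\Sigma}(e_{p,j_p}+\mu_p/\nu)$
for some indices $j_p$ and some integers $\mu_p$ with $|\mu_p|\leq\mu$.
\end{lemma}

\begin{proof}
We have $\nabla v=\omega\otimes v$ for a rational $1$--form $\omega$
with no poles outside $\Sigma$. For a finite $p\in\Sigma$ write
$v=w^{\mu_p}T_pv'$ with $v'\in C[[w]]^r$ and $v'(0)\neq0$. Then
$|\mu_p|\leq\mu$ and $\nabla_{z\partial_z}v'=\lambda v'$, where
$\omega=(\lambda+\mu_p/\nu)\,dz/z$. Let $j$ be the largest index with
$v'_j(0)\neq0$. Since $R$ is upper triangular, the $j$--th row of
(\ref{normal}) gives $\lambda=q_j+e_{p,j}+O(w)$. So the residue of
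$\omega$ at $p$ is $e_{p,j}+\mu_p/\nu$. At $\infty$ the same argument,
applied to $z^\delta v$, gives the residue
$e_{\infty,j}+\mu_\infty/\nu-\delta$. The residues add up to $0$.
\end{proof}

\subsection{Specialization}\label{sec-spec}

Assume $C\supset\CC$. Finitely many objects over $C$ are defined over a
finitely generated $\CC$--algebra $B\subset C$, and they can be
specialized by a $\CC$--algebra homomorphism $\tau:B\to\CC$. We denote
the result by a subscript $\tau$. A statement holds {\em for general
$\tau$} if it holds for all $\tau$ once $B$ is large enough. We use
three standard facts (see \cite[2.4]{K90}, \cite{Hr}, \cite{FW}).

\begin{enumerate}
\item[(S1)] A true statement about finitely many elements of $C$, built
from polynomial equations by logical operations and quantifiers,
remains true over $\CC$ for general $\tau$. This is elimination of
quantifiers.

\item[(S2)] Let $G$ be a linear algebraic group over $C$. Define
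$G_\tau$ by specializing all polynomials over $B$ which vanish on $G$.
For general $\tau$, the formation of $G^0$, $U$, $G^+$ and of the test
representations commutes with specialization, and dimensions and the
type of $\fs$ are preserved. Indeed $(G/U)^0$ comes from a complex
reductive group by extension of scalars, and $U$ is the exponential of
a Lie algebra of nilpotent matrices.

\item[(S3)] Let $G$ be the Galois group of $P$, with $x^0\in\CC^n$. For
general $\tau$ the Galois group $H$ of $P_\tau$ lies in $G_\tau$.
Moreover, if a given module $Q$ corresponds to the representation
$Q(x^0)$ of $G$, then $Q_\tau$ corresponds to the restriction to $H$ of
$Q(x^0)_\tau$. Indeed $G$ is the stabilizer of a line in a tensor
construction, and submodules of tensor constructions specialize to
submodules.
\end{enumerate}

\section{Exceptional parameters of hypergeometric systems}

\subsection{Some preliminary results: contiguous families}

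Let $s=(s_1,\ldots,s_d)$ be variables. A {\em family} is a finitely
generated $K[s]$--module $\MM$ with an integrable connection in $x$
which commutes with $s$. For $\beta\in\CC^d$ we write $\MM_{(\beta)}$
for its localization at the ideal $\langle s-\beta\rangle$ of $\CC[s]$,
and
$$M^{(k)}(\beta)=\MM/\langle s-\beta\rangle^{k+1}\MM .$$
This is a differential module over $K$. Its Galois group is denoted by
$G_k(\beta)$, and $t_k(\beta)=\dim G_k(\beta)$.

We say that $\beta$ and $\beta'$ are {\em contiguous}, and write
$\beta\sim\beta'$, if $\beta'-\beta\in\ZZ^d$ and there is a horizontal
$K$--linear bijection $\MM_{(\beta)}\to\MM_{(\beta')}$ which transforms
$s-\beta$ into $s-\beta'$. Then $M^{(k)}(\beta)\simeq M^{(k)}(\beta')$
for all $k$.

\begin{definition}\label{def-cont}
A family is {\em contiguous} if for every admissible subspace $S$ there
are a periodic arrangement $\cR$ in $S$, a subgroup
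$\Lambda\subset\Lambda_S$ of finite index and a finite set
$\Theta\subset\ZZ^d$ such that:
\begin{enumerate}
\item[a)] $\beta\sim\beta+v$ for all $\beta\in S\setminus\cR$ and
$v\in\Lambda$;
\item[b)] for every $u\in\ZZ^d$ there is $u'\in\Theta$ such that
$\beta+u\sim\beta+u'$ for all $\beta\in S\setminus\cR$.
\end{enumerate}
\end{definition}

This refines the periodic families of \cite{EV}, where translation
invariance is required only at the generic point of $\CC^d$.

Let $A$ have columns $a_j\in\ZZ^d$, with $\ZZ A=\ZZ^d$. Let
$f=\sum_jc_jt^{a_j}$ with $c_j\in K$, and
$\theta_l=t_l\partial/\partial t_l$. Assume that $f$ is {\em
nondegenerate}: for each face of $\Delta={\rm conv}(0,A)$ not containing
$0$, the parts of $\theta_1f,\ldots,\theta_df$ supported on that face
have no common zero in $(\overline K^*)^d$. The operators
$$\nabla_i=\partial_i+\partial_i(f),\qquad s_l=\theta_l+\theta_l(f)$$
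on $K[t^{\pm1}]$ commute, since they are conjugate by $e^f$ to the
$\partial_i$ and $\theta_l$. They preserve the semigroup ring
$\MM_f=K[\NN A]$.

The polynomial $f=\sum_jx_jt^{a_j}$ is nondegenerate. In that case we
write $\MM_A$ for $\MM_f$. It is the cyclic module over
$K\langle\partial\rangle$ defined by $I_A$, and $E_l\cdot1=s_l\cdot1$.
So $M^{(k)}(\beta)$ is the differential module of the system
(\ref{jets}), and our two definitions of $G_k(\beta)$ agree.

We recall a theorem of Kouchnirenko (\cite{Ko}, see
\cite[Sec.~5]{Ad}). Filter $K[\RR_{\geq0}A\cap\ZZ^d]$ by the dilates of
$\Delta$. Then the graded ring is free, of rank
$d!\,{\rm vol}(\Delta)$, over the polynomial ring in the initial forms
of $\theta_1f,\ldots,\theta_df$. The operator $s_l$ induces
multiplication by the initial form of $\theta_lf$. Hence
$K[\RR_{\geq0}A\cap\ZZ^d]$ is free of the same rank over $K[s]$, and
also over $K[\theta_1f,\ldots,\theta_df]$. Its submodule $\MM_f$ is
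therefore finitely generated and torsion free over both rings.

\begin{proposition}\label{gkz-cont}
The family $\MM_f$ is contiguous. If $S$ is defined over $\QQ$ then
$\cR$ can be chosen defined over $\QQ$.
\end{proposition}

\begin{proof}
We adapt Saito's classification \cite{Sa} of the systems $M_A(\beta)$.
Identify a face $F$ of the cone $\RR_{\geq0}A$ with the set of columns
lying on it, and consider Saito's sets
$$E_F(\gamma)=\{\lambda\in\CC F/\ZZ F\;:\;
\gamma-\lambda\in\NN A+\ZZ F\}.$$

{\em Step 1.-} We claim that $\beta+u\sim\beta+u'$ if $u,u'\in\ZZ^d$
and $E_F(\beta+u)=E_F(\beta+u')$ for all $F$. Multiplication by
$t^{-u}$ identifies $(\MM_f)_{(\beta+u)}$ with
$(t^{-u}\MM_f)_{(\beta)}\subset K[t^{\pm1}]_{(\beta)}$. By symmetry it is
enough to see that
$$Q=(t^{-u}\MM_f+t^{-u'}\MM_f)/t^{-u'}\MM_f$$
satisfies $Q_{(\beta)}=0$. As a finitely generated $\ZZ^d$--graded
$K[\NN A]$--module, $Q$ has a finite graded filtration with quotients
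$t^wK[\NN F]$. This filtration is stable under $s$. If a linear form
$h$ vanishes on $F$, then $h(s)$ acts on $t^wK[\NN F]$ as the scalar
$h(w)$. So if $Q_{(\beta)}\neq0$, then $\lambda=\beta-w\in\CC F$ for one
of the pairs $(w,F)$. The degrees $w+\NN F$ occur in $Q$, so they lie
in $-u+\NN A$ and none of them lies in $-u'+\NN A$. Hence $\lambda$
belongs to $E_F(\beta+u)$ and not to $E_F(\beta+u')$, a contradiction.

{\em Step 2.-} Consider the primitive integer linear forms $h$ which
define the facets of the cone. Let $\cR$ be the set of $\beta\in S$
such that $h(\beta)\in\ZZ$ for some $h$ which is not constant on $S$.
Fix $\beta_0\in S$, and let $\beta\in S\setminus\cR$ and $u\in\ZZ^d$.

If $\vec S\not\subset\CC F$, some $h$ vanishes on $F$ and is not
constant on $S$, so $E_F(\beta+u)=\emptyset$. If $\vec S\subset\CC F$,
then $E_F(\beta+u)=E_F(\beta_0+u)+(\beta-\beta_0)$. Moreover
$E_F(\beta_0+u)$ depends only on $u$ modulo $\ZZ F$, and it is a subset
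of the finite set
$\{\lambda\in\CC F/\ZZ F:\beta_0-\lambda\in\ZZ^d\}$. By Step 1,
condition b) holds. Condition a) holds if $\Lambda$ is the intersection
of $\Lambda_S$ with all the groups $\ZZ F$ such that
$\vec S\subset\CC F$.
\end{proof}

\subsection{The case of a contiguous family}\label{sec-general}

The aim of this subsection is the following result.

\begin{theorem}\label{general}
Let $\MM$ be a contiguous family.
\begin{enumerate}
\item[i)] For every admissible subspace $S$ there are a periodic
arrangement $\cH$ in $S$, a semisimple Lie algebra $\fs$, integers
$u_k$ and elementary families $y_1,\ldots,y_r$ with the following
property. For all $\beta\in S\setminus\cH$ and all $k\geq0$, the
semisimple part of the Lie algebra of $G_k(\beta)$ is $\fs$, we have
$\dim G_k(\beta)^+=u_k$, and
$$t_k(\beta)=u_k+\trdeg_KK\big(y_1(\beta),\ldots,y_r(\beta)\big).$$
\item[ii)] There are finitely many such cells $S\setminus\cH$ with the
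property that every $\beta\in\CC^d$ is contiguous to a point of one of
them.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The exponents of the generic module
on $S$ are affine functions, and they define $\cH$ (Lemma
\ref{affine}). Outside $\cH$, the group $G_k^+$ can degenerate only on a
proper Zariski closed set, which depends on $k$ (Proposition
\ref{special}); contiguity will remove this set. Finally, the torus
$G_k^0/G_k^+$ is accounted for by elementary families (Lemma
\ref{torus}).

\subsubsection*{The generic module and its exponents}

Fix $S$, with $\cR$ and $\Lambda$ as in Definition \ref{def-cont}. Let
$C$ be an algebraic closure of $\CC(S)$ and $\sigma\in C^d$ the generic
point of $S$. After renumbering, $\sigma_1,\ldots,\sigma_m$ are
coordinates on $S$, and $\Lambda$ is identified with a subgroup of
finite index in $\ZZ^m$. Write
$$P_k=\MM\otimes_{K[s]}K_C[s]/\langle s-\sigma\rangle^{k+1},
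\qquad V=P_0,$$
and let $\cG_k$ be the Galois group of $P_k$. Let $N$ be the rank of
$V$. We assume $N\geq1$; if $N=0$, only the last step of the proof is
needed, with $\cH=\cR$. We note three facts.

First, the graded pieces of $P_k$ for the powers of
$\langle s-\sigma\rangle$ are quotients of sums of copies of $V$. So
$P_k$ and $V$ have the same composition factors, up to multiplicity.

Second, for fixed $k$ and general $\tau$ we have
$(P_k)_\tau\simeq M^{(k)}(\beta)$ with $\beta=\tau(\sigma)$. Indeed a
presentation of $\MM$ gives a presentation matrix for $P_k$, whose rank
is preserved by a general $\tau$. By Chevalley's theorem, the points
$\tau(\sigma)$ so obtained contain a dense Zariski open subset of $S$.

Third, let $\Gamma$ be the group of automorphisms of $C$ which induce on
$\CC(S)$ a translation by an element of $\Lambda$. Its fixed field is
$\CC$. By condition a), $\gamma^*V\simeq V$ for all $\gamma\in\Gamma$.

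Choose one variable $x_i$ and call $x'$ the others. Let $C'$ be an
algebraic closure of $C(x')$, and $C'_0\subset C'$ the algebraic closure
of $\CC(x')$. The {\em exponents in $x_i$} of a module over $K_C$ are
those of the module it defines over $C'(x_i)$. We take $\nu=N!$.

\begin{lemma}\label{affine}
Every exponent of $V$ has the form
$\sum_{l\leq m}\lambda_l\sigma_l+\lambda_0$ with
$\lambda_1,\ldots,\lambda_m\in\QQ$ and $\lambda_0\in C'_0$.
\end{lemma}

\begin{proof}
The automorphisms of $C'$ over $C'_0$ which induce translations of
$\sigma$ by $\Lambda$ permute the finitely many classes of exponents in
$C'/\QQ$. So the class of an exponent $e$ is fixed by a subgroup of
finite index. This subgroup commutes with the derivations
$\partial/\partial\sigma_l$, so it fixes
$\lambda_l=\partial e/\partial\sigma_l$. The minimal polynomial of
$\lambda_l$ over $C'_0(\sigma)$ is then invariant under a lattice of rank
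$m$, so its coefficients are constant and $\lambda_l\in C'_0$. Thus
$e=\sum\lambda_l\sigma_l+\lambda_0$ with $\lambda_0\in C'_0$. Finally
$\sum\lambda_lv_l\in\QQ$ for all $v$ in that lattice, so
$\lambda_1,\ldots,\lambda_m\in\QQ$.
\end{proof}

We regard the exponents as affine functions on $S$. Let $J\geq2$ be a
Jordan constant for $GL_{N^2}$ and put $c=2JN^{2J}$. For each variable
$x_i$ consider the sums
\begin{equation}\label{forms}
\ell=\sum_p\ell_p,
\end{equation}
where $p$ runs over the singular points of $V$ in $x_i$, including
$\infty$, and $\ell_p$ is a sum of at most $c$ terms, each of which is
an exponent of $V$ at $p$ or its opposite. There are finitely many such
sums modulo $\frac1\nu\ZZ$.

\begin{definition}\label{def-H}
The set $\cH$ is the union of $\cR$ and of the $\Lambda_S$--translates
of the sets $\{\beta\in S:\nu\ell(\beta)\in\ZZ\}$, where $\ell$ runs
over the non-constant sums (\ref{forms}).
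\end{definition}

By Lemma \ref{affine}, $\cH$ is a periodic arrangement. It does not
involve $k$.

\subsubsection*{Specialization of $\cG_k^+$}

\begin{proposition}\label{special}
Fix $k$. For general $\tau$ such that $\beta=\tau(\sigma)\notin\cH$ we
have $G_k(\beta)^+=(\cG_k^+)_\tau$.
\end{proposition}

\begin{proof}
{\em Step 1.-} Say that a module has {\em level} $l$ if each of its
composition factors is a subquotient of some
$V^{\otimes i}\otimes(V^*)^{\otimes j}$ with $i+j\leq l$. Levels add
under tensor product. We claim that the test representations of $\cG_k$
correspond to modules of level $c$.

The reductive quotient of $\cG_k$ acts faithfully on the
semisimplification of $V$. So $\fs$ has level $2$ and dimension at most
$N^2$. Hence the exterior powers of $\fs$ and of $\Sym^J\fs$ have level
$c$. The representation $W$ is a subquotient of $\End P_k$, so $W$ and
$\widetilde W$ have level $2$, and $\Hom(\widetilde W,W)$ has level
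$4\leq c$.

{\em Step 2.-} Let $Q$ be one of these modules, with a basis regular at
$x^0$. We claim that there is an integer $D$ such that, for general
$\tau$ with $\beta\notin\cH$, every rank one submodule of $Q_\tau$ is
generated by a vector of polynomials of degree at most $D$.

Let $v$ be a generator with coprime entries in $\CC[x]$. It is enough
to bound its degree $\delta$ in each variable $x_i$. By Gauss's lemma
the entries of $v$ remain coprime in $C'_0[x_i]$. Choose for $Q$, over
$C'(x_i)$, a set $\Sigma$ containing the singular points of $V$, and
the data (\ref{normal}). This is possible with $\nu=N!$ because $Q$ has
level $c$. These data are defined over a finitely generated algebra
$B'\subset C'$ over $B\otimes_\CC C'_0$. We include in $B'$ the inverses
of the differences of the finite points of $\Sigma$, and of the leading
coefficients needed for (\ref{normal}) to survive specialization. By
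Chevalley's theorem a general $\tau$ extends to a $C'_0$--algebra
homomorphism $B'\to C'_0$.

Now apply Lemma \ref{fuchs} over $C'_0$. It gives
$$\delta=\ell(\beta)+\frac1\nu\sum_{p\in\Sigma}\mu_p,\qquad
\ell=\sum_{p\in\Sigma}e_{p,j_p},\qquad|\mu_p|\leq\mu,$$
where the $e_{p,j}$ are the exponents of $Q$. By Step 1, $\ell$ is one
of the sums (\ref{forms}) modulo $\frac1\nu\ZZ$. The formula shows that
$\nu\ell(\beta)\in\ZZ$. Since $\beta\notin\cH$, the function $\ell$ is
constant. So $\delta$ lies in a finite set which is independent of
$\tau$.

{\em Step 3.-} Over $C$ the following statement is true: {\em if $v$
is a polynomial vector of degree at most $D$ such that
$v\wedge\nabla_iv=0$ for all $i$, then $gv(x^0)\wedge v(x^0)=0$ for all
$g\in\cG_k$.} By (S1) it remains true for general $\tau$. A generator
$v$ with coprime entries does not vanish at $x^0$, because a submodule
is a subbundle near an ordinary point. So by (S3) and Step 2, every
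$G_k(\beta)$--stable line in $Q(x^0)_\tau$ is $(\cG_k)_\tau$--stable. We
conclude by (S2) and Lemma \ref{group}.
\end{proof}

\subsubsection*{The torus}

Let $\mathcal P$ be the Picard--Vessiot ring of $V$. In the next lemma
$d$ and $\dlog$ refer to the variables $x$ only.

\begin{lemma}\label{torus}
There are a finite extension $K_1$ of $K$ contained in $\mathcal P$,
characters $\chi_1,\ldots,\chi_r$ of $\cG_0^0$ and units
$Y_1,\ldots,Y_r$ of $\mathcal P$ such that:
\begin{enumerate}
\item[i)] the common kernel of the $\chi_j$ has identity component
$\cG_0^+$;
\item[ii)] $g(Y_j)=\chi_j(g)Y_j$ for all $g\in\cG_0^0$;
\item[iii)] $\dlog Y_j=\eta_j+\sum_{l\leq m}\sigma_l\dlog f_{jl}$, where
$\eta_j$ is a closed $1$--form over $K_1$ and $f_{jl}\in K_1^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1.-} The invariants of $\cG_0^0$ in $\mathcal P$ form a finite
extension $K'$ of $K_C$. By uniqueness of the Picard--Vessiot ring, its
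branch hypersurface in $C^n$ is $\Gamma$--stable, hence defined over
$\CC$. In characteristic $0$, finite \'etale covers do not change under
an extension of algebraically closed fields. So $K'=K_1C$ for a finite
extension $K_1$ of $K$. We let $\Gamma$ act trivially on $K_1$.

Let $\chi_j$ be the determinants of the composition factors of $V(x^0)$
under $\cG_0^0$. The central torus of the reductive quotient of
$\cG_0^0$ acts by scalars on each factor and faithfully on their sum,
so i) holds. Each $\chi_j$ corresponds to the determinant of a
composition factor of $K'\otimes V$. This module of rank one provides a
unit $Y_j$ satisfying ii), and $\omega_j=\dlog Y_j$ is a closed form
over $K'$. We may replace $Y_j$ and $\chi_j$ by a common power, and
multiply $Y_j$ by an element of $K'^*$. So it is enough to prove that,
modulo $\QQ\dlog K'^*$, each $\omega=\omega_j$ has the form
$\eta+\sum\sigma_l\alpha_l$ with $\eta$ over $K_1$ and
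$\alpha_l\in\QQ\dlog K_1^*$.

{\em Step 2.-} The group $\Gamma$ permutes the classes of the $\omega_j$
modulo $\dlog K'^*$. Let $\Gamma'$ be the kernel of this action and
$\Gamma_0={\rm Gal}(C/\CC(S))$. The group $\Gamma'\cap\Gamma_0$ is open
in $\Gamma_0$ and normal in $\Gamma$. Its fixed field is a finite
extension of $\CC(S)$ whose branch hypersurface in $S$ is
$\Lambda$--stable, hence empty. Since $S$ is simply connected,
$\Gamma_0\subset\Gamma'$. Averaging over $\Gamma_0$, we may assume that
$\omega=\omega(\sigma)$ is defined over $K_1(\sigma)$ and that
\begin{equation}\label{shift}
\omega(\sigma+v)-\omega(\sigma)\in\QQ\dlog K_1(\sigma)^*
\end{equation}
for all $v$ in a subgroup $\Lambda'\subset\Lambda$ of finite index.

{\em Step 3.-} Let $X_1$ be a smooth affine model of $K_1$, and regard
$\omega$ as a form on $X_1\otimes\CC(\sigma)$. Call a polar component,
with local equation $h$, {\em inessential} if $\omega-\rho\dlog h$ is
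regular along it for some $\rho\in\QQ$. By (\ref{shift}), the closure in
$X_1\times S$ of the other polar components is $\Lambda'$--stable. So it
has the form $Z\times S$, and we remove $Z$ from $X_1$. Every divisor on
$X_1\times S$ is linearly equivalent to one which comes from $X_1$.
Hence, after subtracting from $\omega$ an element of
$\QQ\dlog K_1(\sigma)^*$ and shrinking $X_1$ again, we have
$\omega\in\Omega^1(X_1)\otimes\CC(\sigma)$.

The difference (\ref{shift}) is now regular, so it is a rational
multiple of $\dlog$ of a unit of $\mathcal O(X_1)\otimes\CC(\sigma)$.
Such a unit belongs to $\mathcal O(X_1)^*\,\CC(\sigma)^*$. So
(\ref{shift}) lies in $\QQ\dlog K_1^*$ and does not depend on $\sigma$.
It is additive in $v$, hence equal to $\sum v_l\alpha_l$ with
$\alpha_l\in\QQ\dlog K_1^*$. The form $\omega-\sum\sigma_l\alpha_l$ is
rational in $\sigma$ and $\Lambda'$--invariant, so it is independent of
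$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
i) Let $\fs$ be the complex Lie algebra with the type of the semisimple
part of $\cG_0$, let $u_k=\dim\cG_k^+$, and let
$y_j(\beta)=\exp(\int\eta_j)\prod_{l\leq m}f_{jl}^{\beta_l}$. Fix $k$.

Assume first that $\beta=\tau(\sigma)\notin\cH$ with $\tau$ general.
Proposition \ref{special} and (S2) give the statements about $\fs$ and
$u_k$. The map $G_k(\beta)\to G_0(\beta)$ is onto and has unipotent
kernel. So, writing $H=G_0(\beta)$, we have
$t_k(\beta)-u_k=\dim H-\dim H^+$.

We may assume that the fundamental matrix $F$ of $V$ has entries in
$B[[x-x^0]]$. Write the $Y_j^{\pm1}$ and a primitive element of $K_1$ as
polynomials in $F$ and $\det F^{-1}$ over $K_C$, and apply $\tau$ to all
coefficients. We obtain a $K$--embedding of $K_1$ in the Picard--Vessiot
ring of $M^{(0)}(\beta)$, and units $Y_{j,\tau}$ of that ring with
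$\dlog Y_{j,\tau}=\eta_j+\sum\beta_l\dlog f_{jl}$. So the $Y_{j,\tau}$
are determinations of the $y_j(\beta)$. After clearing denominators,
Lemma \ref{torus} ii) says that certain polynomials in $g$ over $B$, one
for each Taylor coefficient, vanish on $\cG_0^0$. Their specializations
vanish on $(\cG_0^0)_\tau\supset H^0$. Hence $H^0$ acts on $Y_{j,\tau}$
through $\chi_{j,\tau}$, and the transcendence degree of the
$y_j(\beta)$ is the dimension of the image of $H^0$ under
$(\chi_{1,\tau},\ldots,\chi_{r,\tau})$. By Lemma \ref{torus} i) and
Proposition \ref{special} for $k=0$, this dimension is
$\dim H-\dim H^+$.

We have proved the statement for our fixed $k$ and all
$\beta\in O_k\setminus\cH$, where $O_k$ is a dense Zariski open subset
of $S$. Now let $\beta\in S\setminus\cH$ be arbitrary. The set
$\beta+\Lambda$ is Zariski dense in $S$ and disjoint from $\cH$. So
$\beta+v\in O_k\setminus\cH$ for some $v\in\Lambda$, which depends on
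$k$. We have $M^{(k)}(\beta)\simeq M^{(k)}(\beta+v)$, and the quotients
$y_j(\beta+v)/y_j(\beta)$ are algebraic. So the statement holds at
$\beta$.

ii) We prove by induction on $\dim S$ that finitely many cells are
enough for the points of $S+\ZZ^d$. For $u'\in\Theta$ let $\cH_{u'}$ be
the arrangement given by i) in $S+u'$. Let $\cH'\subset S$ be the union
of $\cR$ and of the sets $\cH_{u'}-u'$. By condition b), every point of
$(S\setminus\cH')+\ZZ^d$ is contiguous to a point of one of the cells
$(S+u')\setminus\cH_{u'}$. The set $\cH'+\ZZ^d$ is a finite union of
sets $S'+\ZZ^d$ with $S'$ admissible and $\dim S'<\dim S$; it is empty
if $S$ is a point. This completes the induction, and $S=\CC^d$ gives
ii).
\end{proof}

\begin{remark}
The direct sum of two contiguous families, taken with independent
parameters, is contiguous: one applies Definition \ref{def-cont} to the
two projections of $S$. Also, the coefficients $c_j$ in Proposition
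\ref{gkz-cont} are arbitrary rational functions, subject to
nondegeneracy. So Theorem \ref{general} also governs the relations
between different hypergeometric functions with fixed rational
arguments, such as quadratic transformations and product formulas.
\end{remark}

\subsection{The case of the system $M_A(\beta)$}

It remains to see that the cells of $\MM_A$ are defined over $\QQ$. We
follow Katz's proof of the monodromy theorem \cite{K70}. The nilpotence
of the $p$--curvature is replaced by the exactness of its eigenvalues,
an idea which appears in \cite{Kon}.

\begin{lemma}\label{rational}
Let $\beta\in\QQ^d$ and let $M=\MM_A/\langle s-\beta\rangle\MM_A$. In any
form {\rm(\ref{normal})} of $M$, with respect to any variable $x_i$,
the diagonal entries of $R$ are rational.
\end{lemma}

\begin{proof}
The algebra $\QQ(x)[\NN A]/\langle\theta_1f,\ldots,\theta_df\rangle$ is
finite dimensional. Let $\Pi$ be the characteristic polynomial of
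$t^{a_i}$ on it, so that $\Pi(t^{a_i})=\sum_lg_l\,\theta_lf$ for some
$g_l\in\QQ(x)[\NN A]$. A geometric point of this algebra is a critical
point of $f$ on a torus orbit. If $u$ is the critical value, which is an
algebraic function of $x$, then $t^{a_i}$ takes at that point the value
$\partial_iu$. So all roots of $\Pi$ have the form $\partial_iu$.

The finiteness in Kouchnirenko's theorem holds over some ring
$\ZZ[x,1/h]$. Changing $h$, we may assume that the model of $M$ over
this ring is free, and that $\beta$, $\Pi$ and the $g_l$ are defined
over it. Modulo a large prime $p$, Jacobson's formula gives
$$\nabla_i^p=t^{pa_i},\qquad
(\theta_lf)^p=s_l^p-s_l=(s_l-\beta_l)^p-(s_l-\beta_l)$$
as operators on the reduction of $\MM_A$. Let $\Pi^{(p)}$ be obtained by
raising the coefficients of $\Pi$ to the power $p$. Then
$\Pi^{(p)}(\nabla_i^p)=\sum_l(\theta_lf)^pg_l^p$, and this operator
induces $0$ on the reduction of $M$.

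Write $\vartheta=z\partial_z$. Enlarging $\nu$, we may assume that all
the critical values $u$ are Laurent series in $w$. By Eisenstein's
theorem their coefficients lie in a finitely generated ring. Enlarge it
to a finitely generated ring $\mathcal B$ which contains $x'$ and the
coefficients of the data (\ref{normal}). Invert in $\mathcal B$ the
small primes, the leading coefficients in $w$ of the denominators
involved, and those of the nonzero differences $q_j-q_l$. Reduce modulo
a maximal ideal of $\mathcal B$, of characteristic $p$. By
$p$--linearity of the $p$--curvature, the eigenvalues of
$\Psi=\nabla_\vartheta^p-\nabla_\vartheta$ are among the series
$(\vartheta u)^p$. These have no constant term.

The usual splitting of (\ref{normal}) according to the distinct $q_j$
requires no division by integers, so it is valid in characteristic $p$.
It gives blocks $q+R_q+O(w)$, where $R_q$ is the corresponding block of
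$R$. Since $\vartheta^{p-1}q=q$, on such a block
$\Psi=q^p+R_q^p-R_q+O(w)$. Therefore $R_q^p-R_q$ is nilpotent. So each
diagonal entry of $R$ reduces to an element of the prime field modulo
every maximal ideal of $\mathcal B$. By the theorem of
Kronecker--Chebotarev it is rational, as in \cite[Sec.~13]{K70}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gkz-cont} and Theorem \ref{general}, only the
rationality of the cells is left. In view of the induction above, it is
enough to show that $\cH$ is defined over $\QQ$ when $S$ is. Take a
general $\tau$ with $\beta=\tau(\sigma)\in\QQ^d$; this is possible
because the rational points are Zariski dense in $S$. Specialize the
data (\ref{normal}) of $V$ as in the proof of Proposition
\ref{special}. By Lemma \ref{rational}, every exponent of $V$ takes a
rational value at $\beta$. So $\lambda_0\in\QQ$ in Lemma \ref{affine},
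and the hyperplanes of Definition \ref{def-H} are defined over $\QQ$.
\end{proof}

\begin{corollary}\label{schwarz}
Let $A$ be any integer matrix with $\ZZ A=\ZZ^d$.
\begin{enumerate}
\item[i)] Only finitely many sequences $(t_k(\beta))_{k\geq0}$ occur
for $\beta\in\CC^d$.
\item[ii)] There is a finite union $Z_1$ of cells defined over $\QQ$
such that all solutions of $M_A(\beta)$ are Liouvillian if and only if
$\beta$ is contiguous to a point of $Z_1$.
\item[iii)] There is a finite union $Z_2$ of cells defined over $\QQ$
such that all solutions of $M_A(\beta)$ are algebraic if and only if
$\beta$ is contiguous to a rational point of $Z_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
On a cell, $t_k(\beta)-u_k$ is independent of $k$ and lies between $0$
and $r$. This proves i). For ii), take the cells with $\fs=0$, since all
solutions are Liouvillian exactly when $G_0(\beta)^0$ is solvable.

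For iii), take the cells which contain a point $\beta^0$ with
$t_0(\beta^0)=0$. The system always has a nonzero solution, because
$\MM_A$ is torsion free. If that solution is algebraic, the Euler
equations force the parameter to be rational. In particular $\beta^0$
is rational. If $\beta$ is any rational point of the same cell, the
quotients $y_j(\beta)/y_j(\beta^0)$ are algebraic, so $t_0(\beta)=0$.
\end{proof}

\begin{remark}
For a monomial curve we have $d=1$. Theorem \ref{general} i) with
$S=\CC$ and the proof of Theorem \ref{main} then show that the
exceptional parameters, for all $k$ together, lie in finitely many
classes of $\QQ/\ZZ$.
\end{remark}

\subsection{The case of a plane monomial curve}

We finish with an example in which the generic groups can be computed.
Let $A=(a\;b)$ with $0<a<b$ coprime. By \cite{FC}, the formal solutions
along $Y=(x_2=0)$, at a point $p\neq0$ of $Y$, have as a basis the Gevrey
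series of order $b/a$
$$\phi_j=x_1^{\frac{\beta-jb}{a}}x_2^j\sum_{l\geq0}
\frac{\big(\frac{\beta-jb}{a}\big)_{bl}\;j!}{(j+al)!}\,
x_1^{-bl}x_2^{al},\qquad j=0,\ldots,a-1,$$
where $(\cdot)_l$ is the falling factorial.

\begin{theorem}\label{plane}
If $\beta$ lies outside finitely many classes of $\QQ/\ZZ$, then the
series $\partial^k\phi_j/\partial\beta^k$, for $0\leq j<a$ and $k\geq0$,
are algebraically independent over the ring of convergent power series
at $p$.
\end{theorem}

We need a criterion valid for any contiguous family. At the generic
point it is a special case of Cassidy's theorem on differential
subgroups of simple groups (\cite{Ca}; see \cite{CS} and \cite{HMO} for
its use in this setting). Write
$O^{(k)}=\CC[\epsilon_1,\ldots,\epsilon_d]/\langle\epsilon\rangle^{k+1}$,
where $\epsilon$ acts as $s-\beta$.

\begin{proposition}\label{holder}
Take $S=\CC^d$ in Subsection \ref{sec-general}. Assume that $N\geq2$,
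that $\cG_0\supset SL_N$, and that the linear parts of the exponents of
$\End V$ span the dual of $\CC^d$. Then
$G_k(\beta)\supset SL_N(O^{(k)})$ for all $k$ and all $\beta\notin\cH$.
\end{proposition}

\begin{proof}
The kernel of $\cG_1\to\cG_0$ is an $SL_N$--submodule of
$\bigoplus_l\epsilon_l\,\mathfrak{gl}_N$. Suppose that it does not
contain $\bigoplus_l\epsilon_l\,\mathfrak{sl}_N$. Then it acts by
scalars on the first order deformation of $V$ along some nonzero
derivation $\xi=\sum c_l\,\partial/\partial\sigma_l$, with $c_l\in C$.
So $\cG_1$ acts on the corresponding deformation of $\End V$ through the
reductive group $\cG_0$, and this deformation splits. This means that
$\xi$ lifts to an operator $\mathcal D$ on $\End V$ which commutes with
the connection.

Let $e$ be an exponent of $\End V$ at a point $\pi$ in the variable
$x_i$, with polar part $q$. The operator
$\mathcal N=\nabla_{z\partial_z}-q-e$ on $C'((w))\otimes\End V$ kills a
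vector $v\neq0$, and its generalized kernel has finite dimension over
$C'$. Add $\xi(\pi)\nabla_i$ to $\mathcal D$ if $\pi\neq\infty$, so that
$\mathcal D$ commutes with $z$. Then subtract from it the function
$\tilde q\in w^{-1}C'[w^{-1}]$ with $z\partial_z\tilde q=\xi(q)$. We get
$[\mathcal N,\mathcal D]=\xi(e)$. By induction
$\mathcal N^j\mathcal D^jv=j!\,\xi(e)^jv$ for all $j$, so finite
dimensionality forces $\xi(e)=0$. As this holds for every $e$, we get
$\xi=0$, a contradiction.

Hence the graded Lie algebra of $\cG_k$, for the powers of
$\langle\epsilon\rangle$, contains $\mathfrak{sl}_N$ and all
$\epsilon_l\,\mathfrak{sl}_N$. Taking brackets, we find
$\cG_k\supset SL_N(C\otimes O^{(k)})$. The result follows from
Proposition \ref{special} and a translation by $\Lambda$, as in the
proof of Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
By homogeneity we may take $p=(1,0)$. Dividing a relation by a power of
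$x_1-1$, we see that it is enough to prove independence over
$\CC(\{x\})$ after setting $x_1=1$ and $x_2=x$. We use the family
$\MM_f$ with $f=t^a+xt^b$, which has rank $b$. Since
$t^{u+b}=\nabla t^u$ and $a\,t^{u+a}=(s-u-bx\nabla)t^u$, this family is
generated by $1$, which is annihilated by
$$\partial^a-\prod_{j=0}^{b-1}\Big(\frac{s-bx\partial}{a}-j\Big).$$
This operator is singular only at $0$ and $\infty$. It is regular at
$\infty$, with exponents $(s-ja)/b$ up to sign. At $0$ it has $a$
integer exponents and a formally irreducible factor of rank $b-a$. By
the residue theorem for the determinant, the exponents of that factor
are $\pm s/(b-a)$ modulo $\QQ$. So $\End V$ has a non-constant exponent,
and $\cH$ consists of finitely many classes of $\QQ/\ZZ$.

In the variable $x^{-a}$, and for irrational $\beta$, the operator is an
irreducible hypergeometric operator of type $(b,a)$. It is not Kummer
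induced, because $\gcd(a,b)=1$. For such a type, Katz's classification
\cite[Th.~3.6]{K90} says that the derived group of $G_0(\beta)^0$ is
$SL_b$, or else $b$ is odd and it is an irreducible subgroup of $SO_b$.
The formal monodromy at $0$ provides a semisimple element of the Lie
algebra with exactly two eigenvalues, of multiplicities $a$ and $b-a$.
There is no such element in $\mathfrak{so}_b\oplus\CC$ for odd $b$. So
$\cG_0\supset SL_b$, and Proposition \ref{holder} applies.

Let $\beta\notin\cH$. The Galois group of $M^{(k)}(\beta)$ over
$\CC(\{x\})$ equals $G_k(\beta)$. Indeed, an element of the
Picard--Vessiot field over $\CC(x)$ which is meromorphic at $0$ is
single valued on $\CC^*$. By regularity it is also meromorphic at
$\infty$, hence rational.

The maps $t^{ia+lb}\mapsto\partial_1^i\partial_2^l\phi_j$, taken at
$x_1=1$ and at the parameter $\beta+\epsilon$, are horizontal
$K\otimes O^{(k)}$--linear forms on $M^{(k)}(\beta)$. These $a$ forms
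are independent modulo $\epsilon$. Since $a<b$, their orbit under
$SL_b(O^{(k)})$ has dimension $ab(k+1)$. So all their coordinates in a
basis are algebraically independent over $\CC(\{x\})$. The element $1$
belongs to such a basis, and the corresponding coordinates are the
Taylor coefficients of the $\phi_j$ in $\epsilon$.
\end{proof}

\end{document}
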